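\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^\star}\sum}

\begin{document}

\title[A short proof of $\GL(3)\times\GL(2)$ subconvexity]{A short proof of subconvexity for $\GL(3)\times\GL(2)$ $L$-functions in the $\GL(2)$ spectral aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Fix a Hecke--Maass cusp form $\pi$ for $\SL(3,\Z)$. Let $f$ run over the Hecke cusp forms for $\SL(2,\Z)$, either holomorphic of weight $k$ or Maass with eigenvalue $1/4+k^2$. We give a short proof that
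\[
L(1/2,\pi\times f)\ll_{\pi,\epsilon}k^{\frac32-\frac1{12}+\epsilon}.
\]
This contains the theorem of Kumar, where the saving is $1/51$. An $L^1$ estimate and two large sieve inequalities replace the stationary phase analysis, the Poisson summation and the counting problems of the earlier proofs.

\section{Introduction}

The functional equation bounds an automorphic $L$-function on the critical line by essentially the fourth root of its analytic conductor. The subconvexity problem asks for any smaller exponent. In degree one the first such bounds go back to Weyl \cite{Weyl} and Burgess \cite{Burg}, and in degree two to Good \cite{Good}, Iwaniec \cite{Iw} and Duke--Friedlander--Iwaniec \cite{DFI}. Degree three was reached by Li \cite{Li} for self-dual forms and by Munshi \cite{Mu1} for general forms.

Our subject is a family of degree six. Let $\pi$ be a Hecke--Maass cusp form for $\SL(3,\Z)$. Let $f$ be a Hecke cusp form for $\SL(2,\Z)$ which is either holomorphic of weight $k$, or a Maass form of Laplace eigenvalue $1/4+k^2$ with $k\geq1$. In terms of their normalised Fourier coefficients,
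\[
L(s,\pi\times f)=\sum_{n,r\geq1}\frac{\lambda_\pi(n,r)\lambda_f(n)}{(r^2n)^s},\qquad \Re s>1.
\]
For fixed $\pi$ the convexity bound at $s=1/2$ is $k^{3/2+\epsilon}$. Li \cite{Li} improved it for self-dual $\pi$, using the non-negativity of the central values. Munshi \cite{Mu2} treated the $t$-aspect by a delta method which needs no positivity, and Kumar \cite{Ku} carried that method over to the $k$-aspect.

\begin{thm}[Kumar]
For $\pi$ and $f$ as above, $L(1/2,\pi\times f)\ll_{\pi,\epsilon}k^{3/2-1/51+\epsilon}$.
\end{thm}

Lin and Sun \cite{LS} sharpened Munshi's bound. For Maass forms $f$, Kumar's exponent was lowered to $27/20$ by Huang \cite{Hu} and very recently to $9/7$ by Han \cite{Han}. The proofs in \cite{Ku,Hu,Han} all evaluate a chain of oscillatory integrals by stationary phase, uniformly in $k$. They then apply Cauchy's inequality and Poisson summation, and estimate the resulting character sums and integrals in several ranges. We show that this analysis is not needed for Kumar's theorem.

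\begin{theorem}\label{main}
Let $\pi$ be any Hecke--Maass cusp form for $\SL(3,\Z)$, and let $f$ be a holomorphic or Maass form as above. For every $\epsilon>0$,
\[
L(1/2,\pi\times f)\ll_{\pi,\epsilon}k^{\frac32-\frac1{12}+\epsilon}.
\]
\end{theorem}

\begin{remark}
(1) The bound is stronger than Kumar's and weaker than those of Huang and Han. Our aim is a simple proof, and one argument covers both types of $f$.

\noindent (2) We quote only standard results: the approximate functional equation, the Rankin--Selberg bounds, the two Voronoi formulae with the expansion of the fixed $\GL(3)$ kernel, the classical large sieve, Gallagher's lemma, and the first and second derivative tests for exponential sums.
\end{remark}

Let us describe the method and its sources. The opening is Munshi's \cite{Mu2}: the delta method and the two Voronoi formulae lead to a sum of $\GL(3)$ coefficients against an additive character. As in \cite{Ag,LS,Hu}, we use no conductor lowering integral. We take the delta method of \cite{DFI} in Leung's form \cite{Le}. From Han \cite{Han} we borrow the idea of scaling its parameter by $1/r$, which completes the character sum. Both devices are proved below.

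We depart from the earlier proofs in two steps. First, we choose the parameters so that the $\GL(2)$ gamma factor is needed mainly at heights $|t|\leq k^{2/3}$. Its phase is linear up to $O(1+|t|^3/k^2)$, so the $\GL(2)$ transform behaves like a point mass. (A similar cubic approximation is familiar from averages of Bessel functions, see \cite[\S5.5]{IwT}.) We record this only as an $L^1$ bound, Lemma \ref{L1}. Second, we do not locate this point mass. We take the maximum over all of its positions and apply a maximal large sieve inequality, Lemma \ref{maxls}. That lemma is proved by the classical Hal\'asz--Montgomery argument \cite[Chapter 8]{Mo}, and is a discrete relative of the Schr\"odinger maximal estimate of Carleson and Kenig--Ruiz \cite{KR}.

\medskip
\paragraph*{\bf Notation} We write $e(x)=e^{2\pi ix}$, and $n\sim X$ means $X\leq n<2X$. A star restricts a sum to reduced residues, and $S(a,b;c)$ is the Kloosterman sum. Implied constants may depend on $\pi$, on $\epsilon$, and on fixed parameters such as orders of differentiation. We abbreviate $A\ll k^\epsilon B$ to $A\lesssim B$, where $\epsilon>0$ is arbitrarily small and may change from line to line. A quantity is negligible if it is $O(k^{-A})$ for every $A$. Only finitely many $f$ have $k$ below a given bound, so we assume that $k$ is large.

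\section{Preliminaries}

\subsection{Cusp forms on $\GL(2)$}
Deligne's bound in the holomorphic case and \cite[Lemma 1]{Iw} in the Maass case give
\begin{equation}\label{RS2}
\sum_{n\leq X}|\lambda_f(n)|^2\ll (kX)^\epsilon X.
\end{equation}
For $\mu=(\mu_1,\mu_2)$ put
\[
\gamma_\mu(s)=\pi^{2s-1}\prod_{\nu=1}^2\frac{\Gamma((1-s+\mu_\nu)/2)}{\Gamma((s+\mu_\nu)/2)}.
\]

\begin{lemma}\label{V2}
Let $\omega\in C_c^\infty(0,\infty)$ have Mellin transform $\tilde\omega$, let $c\geq1$ and $(a,c)=1$, and put
\[
\mathcal V_\mu^\pm=\sum_{m\geq1}\frac{\lambda_f(m)}{\sqrt m}\,e\Big(\pm\frac{\bar am}{c}\Big)\frac1{2\pi i}\int_{(1/2)}\tilde\omega(s)\gamma_\mu(s)\Big(\frac m{c^2}\Big)^{s-1/2}\dd s.
\]
If $f$ is holomorphic, then $\sum_n\lambda_f(n)e(-an/c)\omega(n)$ equals $i^k\mathcal V_\mu^+$ with $\mu=(\frac{k-1}2,\frac{k+1}2)$. If $f$ is a Maass form of parity $\epsilon_f=\pm1$, it equals
\[
\tfrac12(\mathcal V_\mu^+-\mathcal V_{\mu'}^+)+\tfrac12\epsilon_f(\mathcal V_\mu^-+\mathcal V_{\mu'}^-),\qquad \mu=(ik,-ik),\quad\mu'=(1+ik,1-ik).
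\]
\end{lemma}
\begin{proof}
This is the Voronoi formula \cite[Theorem A.4]{KMV} written with Mellin transforms, as in \cite[(1.12), (1.15)]{MS}.
\end{proof}

Let $\gamma$ be any of the three gamma factors in the lemma. It is holomorphic in $\Re s<1$, and Stirling's formula gives, for fixed $A\geq0$,
\begin{equation}\label{growth}
\gamma(\tfrac12-A+it)\ll(k+|t|)^{2A}.
\end{equation}
The set $\{\mu_1,\mu_2\}$ is closed under conjugation, so $\gamma(\frac12+it)=e^{i\phi(t)}$ with $\phi$ real and smooth. We claim that
\begin{equation}\label{flat}
\phi'(t)-\phi'(0)\ll\Big(\frac1k+\frac{t^2}{k^2}\Big)\log k\qquad(t\in\R).
\end{equation}
To see this, put $z_\nu=\frac12+\mu_\nu$, so that $|z_\nu|\geq k/2$ and
\[
\phi'(t)=2\log\pi-\frac12\sum_{\nu=1}^2\sum_\pm\Re\frac{\Gamma'}{\Gamma}\Big(\frac{z_\nu\pm it}2\Big).
\]
We have $(\Gamma'/\Gamma)(z)=\log z+O(1/|z|)$ in $\Re z\geq1/4$. For $|t|\leq k/4$ the left side of \eqref{flat} is therefore $-\frac12\sum_\nu\log|1+t^2/z_\nu^2|+O(1/k)$. For $|t|>k/4$ it is $O(\log|t|)$. Both give \eqref{flat}.

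\subsection{Cusp forms on $\GL(3)$}
We have $|\lambda_\pi(n,r)|=|\lambda_\pi(r,n)|$ and the Rankin--Selberg bound (see \cite{Go})
\begin{equation}\label{RS3}
\sum_{r^2n\leq X}|\lambda_\pi(n,r)|^2\ll X.
\end{equation}

\begin{lemma}\label{V3}
There is a function $J$ on $\R\setminus\{0\}$, depending only on $\pi$, such that for $\omega\in C_c^\infty(0,\infty)$, $c,r\geq1$ and $(a,c)=1$,
\begin{multline*}
\sum_{n\geq1}\lambda_\pi(n,r)e\Big(\frac{an}c\Big)\omega(n)\\
=\sum_\pm\sum_{\ell\mid cr}\frac{\ell}{c^2r}\sum_{n\geq1}\lambda_\pi(\ell,n)S\Big(r\bar a,\pm n;\frac{cr}\ell\Big)\int_0^\infty\omega(y)J\Big(\pm\frac{\ell^2ny}{c^3r}\Big)\dd y.
\end{multline*}
There are constants $B_\nu^\pm$ such that, for each fixed $K\geq2$ and all $x>0$,
\begin{equation}\label{J}
J(\pm x)=e(\pm3x^{1/3})\sum_{\nu=1}^KB_\nu^\pm x^{-\nu/3}+O\big(x^{-(K+1)/3}\big).
\end{equation}
\end{lemma}
\begin{proof}
The formula is due to Miller and Schmid \cite{MS}. The kernel and its expansion for $x\geq1$ are in \cite[\S\S3.3, 14]{Qi1}; see \cite[\S2]{Qi2} for this normalisation. For $x\leq1$, \eqref{J} follows from $J(\pm x)\ll x^{-1}$. This bound is read off from the Mellin--Barnes integral against $x^{-s}$ which defines $J$. Its contour can be kept in $\Re s\leq1$, because the real parts of the Langlands parameters of $\pi$ lie in $[-1/2,1/2]$.
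\end{proof}

\subsection{The delta method}
Fix smooth even functions $U$ and $W$, supported in $|x|\leq1$ and $1/2\leq|x|\leq1$ respectively, with $U(0)=1$ and $\int_0^\infty W=1$. Put
\[
\Psi(x,y)=W(x)U(y)-U(x)W(y).
\]
Let $\delta(0)=1$, and $\delta(n)=0$ for $n\neq0$.

\begin{lemma}\label{delta}
For $R>0$ and $n\in\Z$,
\[
\sum_{j,c\geq1}\frac1{jcR}\,\Psi\Big(\frac{jc}R,\frac n{jcR}\Big)\sumstar_{a\bmod c}e\Big(\frac{an}c\Big)=\big(1+O(1/R)\big)\delta(n).
\]
\end{lemma}
\begin{proof}
Collect the terms with $jc=d$. By orthogonality modulo $d$, the left side equals $R^{-1}\sum_{d\mid n}\Psi(d/R,|n|/(dR))$. If $n\neq0$, the substitution $d\mapsto|n|/d$ changes the sign of this sum, so it vanishes. If $n=0$, it is the Riemann sum $R^{-1}\sum_{d\geq1}W(d/R)$.
\end{proof}

\subsection{Large sieve inequalities}
In this subsection the $b_n$ are arbitrary complex numbers. The first inequality is essentially Gallagher's.

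\begin{lemma}\label{hybrid}
For $C,T\geq1$ and $X>0$,
\[
\int_\R\sum_{c\leq C}\ \sumstar_{a\bmod c}\Big|\sum_{n\leq X}b_ne\Big(\frac{an}c\Big)n^{it}\Big|^2\frac{\mathrm dt}{(1+|t|/T)^2}\ll(X+C^2T)\sum_{n\leq X}|b_n|^2.
\]
\end{lemma}
\begin{proof}
By \cite[Theorem 1]{Ga}, the part $|t|\leq T$ is
\[
\ll T^2\int_0^X\sum_{c\leq C}\ \sumstar_{a\bmod c}\Big|\sum_{\substack{n\leq X\\ y<n\leq ye^{1/T}}}b_ne\Big(\frac{an}c\Big)\Big|^2\frac{\mathrm dy}y.
\]
The classical large sieve \cite[Theorem 7.11]{IK} applies to the inner sum with the constant $O(X/T+C^2)$, and each $n$ occurs for a set of $y$ of logarithmic measure $1/T$. This gives the stated bound. For the remaining $t$, replace $T$ by $2T,4T,\dots$ and sum.
\end{proof}

The second inequality provides our saving, through the exponent $1/2$ of $Z$.

\begin{lemma}\label{maxls}
For $C\geq1$, $X\geq1/2$ and $Z\geq0$,
\[
\sum_{c\leq C}\ \sumstar_{a\bmod c}\max_{|z|\leq Z}\Big|\sum_{n\sim X}b_ne\Big(\frac{an}c+z\Big(\frac nX\Big)^{1/3}\Big)\Big|^2\ll\big(X+C^2(Z^{1/2}+\log2C)\big)\sum_{n\sim X}|b_n|^2.
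\]
\end{lemma}
\begin{proof}
For each fraction $\alpha=a/c$ choose $z_\alpha$ attaining the maximum. By duality and the inequality $2|uv|\leq|u|^2+|v|^2$, the left side is at most $\sum|b_n|^2$ times
\[
\max_\alpha\sum_\beta|G(\alpha,\beta)|,\qquad G(\alpha,\beta)=\sum_{n\sim X}e\big((\alpha-\beta)n+(z_\alpha-z_\beta)(n/X)^{1/3}\big).
\]
The term $\beta=\alpha$ is $O(X)$. For $\beta\neq\alpha$, let $\theta$ be the distance from $\alpha-\beta$ to $\Z$, and let $z=|z_\alpha-z_\beta|\leq2Z$.

If $z\leq X\theta$, the derivative of the phase is monotonic and stays at distance at least $2\theta/3$ from $\Z$. The first derivative test \cite[Theorem 2.1]{GK} gives $G\ll1/\theta$. If $z>X\theta$, which requires $\theta\leq2Z/X$, we use that the second derivative has size $z/X^2$. The second derivative test \cite[Theorem 2.2]{GK} gives
\[
G\ll z^{1/2}+Xz^{-1/2}\ll Z^{1/2}+(X/\theta)^{1/2}.
\]
The fractions are $C^{-2}$-spaced modulo $1$, so the $\nu$-th nearest one to $\alpha$ has $\theta\geq\nu/(2C^2)$. Hence
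\[
\sum_{\beta\neq\alpha}|G(\alpha,\beta)|\ll\sum_{\nu\leq C^2}\Big(\frac{C^2}\nu+Z^{1/2}\Big)+\sum_{\nu\leq4C^2Z/X}\Big(\frac{XC^2}\nu\Big)^{1/2}\ll C^2(\log2C+Z^{1/2}).\qedhere
\]
\end{proof}

\section{The set-up and outline of the proof}

\begin{lemma}\label{AFE}
We have $L(1/2,\pi\times f)\lesssim1+\sup_{1/2\leq N\leq k^{3+\epsilon}}N^{-1/2}|S(N)|$, where
\[
S(N)=\sum_{n,r\geq1}\lambda_\pi(n,r)\lambda_f(n)V\Big(\frac{r^2n}N\Big).
\]
Here $V$ is smooth and supported in $[1,2]$. It may depend on $N$ and $f$, but $V^{(\nu)}\ll_\nu1$ uniformly.
\end{lemma}
\begin{proof}
The analytic conductor has size $k^6$. Apply the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} and a smooth partition of unity. The dual sum is the complex conjugate of the first sum.
\end{proof}

Cauchy's inequality with \eqref{RS2} and \eqref{RS3} gives $S(N)\lesssim N$. This suffices for $N<k^2$, so from now on $k^2\leq N\leq k^{3+\epsilon}$.

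\subsection{Applying the delta method}
Put
\[
Q=N^{1/2}k^{-1/3}.
\]
Write $\lambda_f(n)=\sum_{n'\geq1}\lambda_f(n')\delta(n-n')$ in $S(N)$, and use Lemma \ref{delta} with $R=Q/r$. By \eqref{RS2} and \eqref{RS3}, the term $O(1/R)$ contributes
\[
\ll\frac1Q\sum_{r^2n\leq2N}r|\lambda_\pi(n,r)\lambda_f(n)|\ll\frac{N^{1/2}}Q\Big(\sum_{r^2n\leq2N}r^2|\lambda_f(n)|^2\Big)^{1/2}\lesssim\frac{N^{5/4}}Q\lesssim N^{1/2}k^{13/12}.
\]
In the main part put $q=cr$. The support of $\Psi$ forces $jq\leq Q$. Split $q$ into ranges $q\sim C$ with $C=1,2,4,\dots$. For each pair $(j,C)$ with $jC\leq Q$ define
\begin{equation}\label{par}
Y=\frac Q{jC}\geq1,\qquad T=\frac N{jCQ}=k^{2/3}Y,\qquad\text{so that}\qquad C^2T=\frac N{j^2Y}.
\end{equation}
For $q\sim C$ the function $\psi_q(u)=(C/q)\Psi(jq/Q,Cu/q)$ is supported in $[-2,2]$, and each of its derivatives is bounded uniformly in all parameters. We obtain
\begin{equation}\label{split}
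S(N)=\sum_{jC\leq Q}S_{j,C}+O\big(N^{1/2}k^{13/12+\epsilon}\big),
\end{equation}
where
\begin{multline}\label{SjC}
S_{j,C}=\frac TN\sum_{q\sim C}\sum_{cr=q}r^2\sumstar_{a\bmod c}\ \sum_{n\geq1}\lambda_\pi(n,r)e\Big(\frac{an}c\Big)V\Big(\frac{r^2n}N\Big)\\
\times\sum_{n'\geq1}\lambda_f(n')e\Big(-\frac{an'}c\Big)\psi_q\Big(\frac{Tr^2(n-n')}N\Big).
\end{multline}
The pair $(j,C)$ stays fixed until Section \ref{end}.

\subsection{Sketch of the proof}
This subsection is only a guide and is not used later. Take $N=k^3$, $j=1$ and $C=Q=k^{7/6}$, so that $T=k^{2/3}$. The two Voronoi formulae give dual sums of lengths $M=k^{4/3}$ and $P=k^{5/2}$, and $N^{-1/2}S(N)$ becomes roughly
\[
\frac1{QT}\sum_{q\sim Q}\sum_{m\sim M}\frac{\lambda_f(m)}{\sqrt m}\int_1^2g_{q,m}(x)\sum_{n\sim P}\lambda_\pi(1,n)e\Big(-\frac{\bar mn}q+\frac{3(nNx)^{1/3}}q\Big)\dd x.
\]
Here $g_{q,m}$ is the $\GL(2)$ transform, and $\int|g_{q,m}|\lesssim1$. So the integral may be replaced by a maximum over $x$. The nonlinear phase has size $T$, and each fraction $\bar m/q$ occurs $M/Q$ times. Cauchy's inequality and Lemma \ref{maxls} then give the bound
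\[
\frac1{QT}\Big(Q\cdot\frac MQ\cdot(P+Q^2T^{1/2})P\Big)^{1/2}\ll k^{17/12}.
\]
For smaller moduli the $L^1$ norm of $g_{q,m}$ grows, but the argument works as long as $Y\leq k^{1/6}$. Beyond that point there are so few fractions that Lemma \ref{hybrid} is enough.

\section{Applications of the Voronoi formulae}

\subsection{$\GL(2)$ Voronoi}
Define
\[
h_q(x,s)=x^{1/2}V(x)\int_\R\psi_q\big(Tx(1-e^{u/T})\big)e^{su/T}\dd u.
\]
For $1\leq x\leq2$ the function $\psi_q(Tx(1-e^{u/T}))$ is supported in $|u|\leq3$, and its partial derivatives in $x$ and $u$ are bounded. Integration by parts in $u$ gives, for fixed $\sigma,\nu,b,A$,
\begin{equation}\label{h}
\partial_x^\nu\partial_t^b\,h_q(x,\sigma+it)\ll T^{-b}(1+|t|/T)^{-A}.
\end{equation}
For $\gamma$ one of the gamma factors in Lemma \ref{V2}, put
\begin{equation}\label{g}
g_{q,m}(x)=\frac1{2\pi i}\int_{(1/2)}h_q(x,s)\gamma(s)\Big(\frac{mNx}{q^2}\Big)^{s-1/2}\dd s.
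\end{equation}
This function is smooth and supported in $[1,2]$, and $g_{q,m}^{(\nu)}\ll T^{\nu+1}$ by \eqref{h}.

\begin{lemma}\label{after2}
Let $M=k^\epsilon C^2(k+T)^2/N$. Up to a negligible error, $S_{j,C}$ is a linear combination, with bounded coefficients, of at most four sums
\begin{equation}\label{S}
\mathcal S=\frac1{\sqrt N}\sum_{q\sim C}\sum_{m\leq M}\frac{\lambda_f(m)}{\sqrt m}\,\mathcal K(q,m),
\end{equation}
where, for some $\gamma$ and some $\eta=\pm1$,
\[
\mathcal K(q,m)=\sum_{r\mid q}r\sum_{n\geq1}\lambda_\pi(n,r)S(n,\eta m;q/r)\,g_{q,m}\Big(\frac{r^2n}N\Big).
\]
\end{lemma}
\begin{proof}
Put $x=r^2n/N$. Apply Lemma \ref{V2} to the sum over $n'$ in \eqref{SjC}, with
\[
\omega(y)=TV(x)\psi_q\big(Tx(1-y/n)\big).
\]
The substitution $y=ne^{u/T}$ gives $\tilde\omega(s)=n^sx^{-1/2}h_q(x,s)$. Since $q=cr$, it follows that
\[
\tilde\omega(s)\Big(\frac m{c^2}\Big)^{s-1/2}=\frac{\sqrt N}r\,h_q(x,s)\Big(\frac{mNx}{q^2}\Big)^{s-1/2}.
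\]
The sum over $a$ becomes $S(n,\pm m;c)$, and we get \eqref{S} with $m$ unrestricted. Now move the contour in \eqref{g} to $\Re s=\frac12-A$. By \eqref{growth} and \eqref{h},
\[
g_{q,m}(x)\ll T\Big(\frac{C^2(k+T)^2}{mN}\Big)^A,
\]
so the terms with $m>M$ are negligible.
\end{proof}

\subsection{$\GL(3)$ Voronoi}
The computation of the character sum in the next proof is the one in \cite[\S1.1]{Han}.

\begin{lemma}\label{after3}
Let $\ell=(m,q)$, and let $a_0$ be the inverse of $-\eta m/\ell$ modulo $q/\ell$. Then
\[
\mathcal K(q,m)=\frac{\ell N}q\sum_\pm\sum_{n\geq1}\lambda_\pi(\ell,n)e\Big(\pm\frac{a_0n}{q/\ell}\Big)\int_1^2g_{q,m}(x)J\Big(\pm\frac{\ell^2nNx}{q^3}\Big)\dd x.
\]
The terms with $\ell^2n>k^\epsilon C^3T^3/N$ are negligible.
\end{lemma}
\begin{proof}
Write $S(n,\eta m;c)=\sum^\star_ae((an+\eta\bar am)/c)$ with $c=q/r$, and apply Lemma \ref{V3} to the sum over $n$. For each $\ell\mid q$, each $n$ and each sign, we get the stated integral multiplied by
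\[
\frac{\ell N}{q^2}\lambda_\pi(\ell,n)\sum_{r\mid q}\ \sumstar_{a\bmod q/r}e\Big(\frac{\eta mr\bar a}q\Big)S\Big(r\bar a,\pm n;\frac q\ell\Big).
\]
Here $b=r\bar a$ runs once over all residues modulo $q$. So the double sum is
\[
\sumstar_{y\bmod q/\ell}e\Big(\pm\frac{n\bar y}{q/\ell}\Big)\sum_{b\bmod q}e\Big(\frac{b(\eta m+\ell y)}q\Big).
\]
This vanishes unless $\ell=(m,q)$. In that case only $\bar y=a_0$ contributes, and the sum over $b$ is $q$. The identity follows.

For the last claim, insert \eqref{J} and integrate by parts $K$ times. Since $g_{q,m}^{(\nu)}\ll T^{\nu+1}$, we get $\int g_{q,m}(x)J(\pm xy)\dd x\ll T(T/y^{1/3})^K$ for $y\geq1$ and any fixed $K\geq2$.
\end{proof}

\section{An estimate for the integral transform}

By \eqref{h} and Mellin inversion in $x$, we can write $h_q(x,\frac12+it)=2\pi\int_\R H_q(v,t)x^{iv}\dd v$, where
\begin{equation}\label{H}
|H_q(v,t)|+T|\partial_tH_q(v,t)|\ll(1+|v|)^{-2}(1+|t|/T)^{-3}.
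\end{equation}
Thus \eqref{g} becomes
\begin{equation}\label{g2}
g_{q,m}(x)=\int_\R\int_\R H_q(v,t)e^{i\phi(t)}x^{iv}\Big(\frac{mNx}{q^2}\Big)^{it}\dd t\dd v.
\end{equation}

\begin{lemma}\label{L1}
Uniformly for $q\sim C$ and $m\geq1$,
\[
\int_1^2|g_{q,m}(x)|\dd x\lesssim\frac{T^{3/2}}k=Y^{3/2}.
\]
\end{lemma}
\begin{proof}
Put $F_v(t)=H_q(v,t)e^{i\phi(t)-i\phi'(0)t}$ and $\widehat F_v(\xi)=\int F_v(t)e^{it\xi}\dd t$. The inner integral in \eqref{g2} is $x^{iv}\widehat F_v(\log x+\xi_0)$, where $\xi_0=\phi'(0)+\log(mN/q^2)$. Hence
\[
\int_1^2|g_{q,m}(x)|\dd x\leq2\int_\R\|\widehat F_v\|_1\dd v.
\]
Since $T\geq k^{2/3}$, both $1/T$ and $1/k$ are at most $\Delta=T^2/k^2$. So \eqref{flat} and \eqref{H} give
\[
\|F_v\|_2+\Delta^{-1}\|F_v'\|_2\lesssim(1+|v|)^{-2}T^{1/2}.
\]
Apply Cauchy's inequality on $|\xi|\leq\Delta$ and on $|\xi|>\Delta$, followed by Plancherel's theorem, as in the Carlson--Beurling inequality. We get
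\[
\|\widehat F_v\|_1\ll\Delta^{1/2}\|F_v\|_2+\Delta^{-1/2}\|F_v'\|_2\lesssim(1+|v|)^{-2}(\Delta T)^{1/2}.
\]
Integration over $v$ completes the proof.
\end{proof}

\section{Cauchy and the large sieve}

We give two bounds for the sum $\mathcal S$ in \eqref{S}. Both hold for every pair $(j,C)$.

\subsection{An estimate for small moduli}

\begin{lemma}\label{small}
We have $|\mathcal S|^2\lesssim N(C^2T+CM)$.
\end{lemma}
\begin{proof}
In the definition of $\mathcal K(q,m)$ only $N\leq r^2n\leq2N$ contributes. Keep this restriction, open the Kloosterman sum and insert \eqref{g2}. By \eqref{H},
\begin{multline*}
\mathcal S\ll\sup_v\sum_{r<2C}\frac r{\sqrt N}\int_\R\sum_{c\leq2C/r}\ \sumstar_{a\bmod c}\Big|\sum_{N/r^2\leq n\leq2N/r^2}\lambda_\pi(n,r)e\Big(\frac{an}c\Big)n^{iv+it}\Big|\\
\times\Big|\sum_{m\leq M}\frac{\lambda_f(m)}{\sqrt m}e\Big(\frac{\eta\bar am}c\Big)m^{it}\Big|\frac{\mathrm dt}{(1+|t|/T)^2}.
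\end{multline*}
Apply Cauchy's inequality in $(t,c,a)$, and then Lemma \ref{hybrid} to each factor. Using $C^2T\leq N$ and \eqref{RS2}, we find
\[
\mathcal S\lesssim\sum_{r<2C}\Big(\sum_{n\leq2N/r^2}|\lambda_\pi(n,r)|^2\Big)^{1/2}\Big(\frac{C^2T}{r^2}+M\Big)^{1/2}.
\]
Cauchy's inequality in $r$ and \eqref{RS3} give the lemma.
\end{proof}

\subsection{An estimate for large moduli}

\begin{lemma}\label{large}
We have
\[
|\mathcal S|^2\lesssim Y^3\Big(1+\frac MC\Big)C^2T\Big(\frac{C^3T^3}N+C^2T^{1/2}\Big).
\]
\end{lemma}
\begin{proof}
Insert Lemma \ref{after3} into \eqref{S}, and split the sum over $n$ into dyadic ranges $\ell^2n\sim P$ with $1\leq P\lesssim C^3T^3/N$. It is enough to bound the contribution $\mathcal S_P$ of one range and one sign. Put
\[
E(\ell,c,a)=\ell\max_{1\leq x\leq2}\Big|\sum_{n\sim P/\ell^2}\lambda_\pi(\ell,n)e\Big(\frac{an}c\Big)J\Big(\pm\frac{\ell^2nNx}{(\ell c)^3}\Big)\Big|.
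\]
With $\ell$ and $a_0$ as in Lemma \ref{after3}, Lemma \ref{L1} gives
\[
\mathcal S_P\lesssim\frac{N^{1/2}Y^{3/2}}C\sum_{q\sim C}\sum_{m\leq M}\frac{|\lambda_f(m)|}{\sqrt m}E(\ell,q/\ell,\pm a_0).
\]
The triple $(\ell,q/\ell,a_0)$ determines $q$ and the class of $m$ modulo $q$, so it occurs at most $1+M/C$ times. Also $\sum_{q,m}|\lambda_f(m)|^2/m\lesssim C$ by \eqref{RS2}. Cauchy's inequality therefore gives
\begin{equation}\label{Om}
|\mathcal S_P|^2\lesssim\frac{NY^3}C\Big(1+\frac MC\Big)\Omega,\qquad\Omega=\sum_{\ell c\sim C}\ \sumstar_{a\bmod c}E(\ell,c,a)^2.
\end{equation}

Put $Z=(PN)^{1/3}/C$, so that the argument of $J$ has size $Z^3$. Fix $\ell$, put $X=P/\ell^2$, and use \eqref{J} with $K=2$. The main terms are constant multiples of
\[
z^{-\nu}\Big(\frac nX\Big)^{-\nu/3}e\Big(\pm z\Big(\frac nX\Big)^{1/3}\Big),\qquad\nu=1,2,\qquad z=\frac{3(PNx)^{1/3}}{\ell c}\in[Z,4Z].
\]
To these we apply Lemma \ref{maxls}, with $c\leq2C/\ell$ and $b_n=\lambda_\pi(\ell,n)(n/X)^{-\nu/3}$. For the remainder $O(Z^{-3})$ we use Cauchy's inequality in $n$ and sum trivially over $a$ and $c$. The contribution of $\ell$ to $\Omega$ is then
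\[
\lesssim\Big((Z^{-2}+Z^{-4})\big(P+C^2(1+Z^{1/2})\big)+Z^{-6}C^2P\Big)\sum_{n\sim X}|\lambda_\pi(\ell,n)|^2.
\]
By \eqref{RS3}, the last factor sums over $\ell$ to $O(P)$. Since $P=C^3Z^3/N$, we get
\[
\Omega\lesssim\frac{C^3}N\Big((Z+Z^{-1})\big(P+C^2(1+Z^{1/2})\big)+\frac{C^5}N\Big).
\]
Finally, $Z\lesssim T$ and $Z^{-3}\leq C^3/N\leq N^{1/2}/k\leq T$. Hence
\[
\Omega\lesssim\frac{C^3T}N\Big(\frac{C^3T^3}N+C^2T^{1/2}\Big),
\]
and the lemma follows from \eqref{Om}.
\end{proof}

\section{Conclusion: Proof of Theorem \ref{main}}\label{end}

We use \eqref{par} together with $Q=N^{1/2}k^{-1/3}$ and $N\lesssim k^3$.

Suppose first that $Y\geq k^{1/6}$. Since $C(k+T)\leq2Qk/j$, we have $M\lesssim k^{4/3}/j^2$. Also $C\leq Q\lesssim k^{7/6}$. Lemma \ref{small} gives
\[
\frac{|\mathcal S|^2}N\lesssim\frac1{j^2}\Big(\frac NY+k^{5/2}\Big)\lesssim\frac{k^{17/6}}{j^2}.
\]

Now suppose that $1\leq Y<k^{1/6}$. Then $T\leq k$ and $N^{1/2}Y\lesssim k^{5/3}$, so
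\[
1+\frac MC\lesssim\frac{k^{5/3}}{N^{1/2}Y},\qquad\frac{C^3T^3}N\leq N^{1/2}k,\qquad C^2T^{1/2}\leq\frac N{k^{1/3}Y^{3/2}}.
\]
Lemma \ref{large} gives
\[
\frac{|\mathcal S|^2}N\lesssim\frac{Yk^{5/3}}{j^2N^{1/2}}\Big(N^{1/2}k+\frac N{k^{1/3}Y^{3/2}}\Big)=\frac1{j^2}\Big(Yk^{8/3}+\frac{N^{1/2}k^{4/3}}{Y^{1/2}}\Big)\lesssim\frac{k^{17/6}}{j^2}.
\]

In both cases Lemma \ref{after2} yields $S_{j,C}\lesssim N^{1/2}k^{17/12}/j$. The sums over $j$ and $C$ in \eqref{split} cost a factor $O(\log^2k)$, so $S(N)\lesssim N^{1/2}k^{17/12}$. By Lemma \ref{AFE},
\[
L(1/2,\pi\times f)\ll_{\pi,\epsilon}k^{\frac{17}{12}+\epsilon}=k^{\frac32-\frac1{12}+\epsilon}.
\]
This proves Theorem \ref{main}. \qed

\end{document}
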